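# A short proof that $\Sigma_n$-MP$(\mathbb R)$ does not imply $\Pi_n$-MP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gappo and Lietz proved that, for each $n\ge2$, the Maximality Principle for $\Sigma_n$ formulas with real parameters does not imply the Maximality Principle for $\Pi_n$ sentences. We give a short proof in which a union-of-chains argument replaces their analysis of two class forcings. A brief addition lowers the large cardinal hypothesis to the optimal one.

## 1. Introduction

Write $\Box\varphi$ for "$\varphi$ holds in every set-forcing extension" and $\Diamond\varphi$ for $\neg\Box\neg\varphi$. For a class $\Gamma$ of formulas, $\Gamma$-MP is the scheme $\Diamond\Box\varphi\to\varphi$ for sentences $\varphi\in\Gamma$. The scheme $\Gamma$-MP$(\mathbb R)$ also allows real parameters. The Maximality Principle is due to Stavi and Väänänen [SV] and, independently, to Hamkins [H].

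Write $\prec_k$ for $\Sigma_k$-elementarity. A cardinal $\kappa$ is *$\Sigma_k$-correct* if $V_\kappa\prec_kV$. It is *reflecting* if this holds for all $k$, as a scheme.

We reprove the main theorem of [GL].

**Theorem A** (Gappo–Lietz [GL, Theorem 4.1]). *Suppose that ZFC is consistent with a regular reflecting cardinal. Then for every $n\ge2$ there is a model of*
$$\mathrm{ZFC}+\Sigma_n\text{-MP}(\mathbb R)+\neg\,\Pi_n\text{-MP}.$$

The only earlier proof we know is the one in [GL], and we keep its outline. One adds Cohen sets to $L$ along a suitable definable class $A$, performs a Lévy collapse, and then discards one Cohen set. The difficulty is to choose $A$ so that discarding this set destroys no $\Sigma_n$ truth about reals. For this, [GL, §§4.1–4.2] develops:

1. a definable, partially generic filter for Cohen forcing at $\mathrm{Ord}$;
2. a new forcing relation $\Vdash^+$, with its own density properties, complexity analysis and truth lemma;
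3. a proof, from the large cardinal, that Easton products have no definable proper class antichains;
4. a level-by-level complexity analysis of the class forcing relation for these products;
5. a lifting of partial elementarity from $(L,\in,A)$ to the class forcing extensions.

**What is new.** Our proof needs none of these five steps. We apply the usual construction of existentially closed structures directly to initial segments of the forcing extensions (Lemma 2). A short recursion then gives $A$ (Lemma 3). Quantifiers are counted only for set forcing. The idea of Lemma 2 comes from Robinson's infinitely generic structures [R] and their level-by-level approximations; see [C, HW].

The proof of Theorem A ends in Section 4 and uses no result of [GL]. Section 5 adds the following improvement.

**Theorem B.** *For a given $n\geq 2$, a regular $\Sigma_{n+2}$-correct cardinal suffices in Theorem A.*

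This is optimal: $\Sigma_n$-MP$(\mathbb R)$ alone implies that $\omega_1$ is regular and $\Sigma_{n+2}$-correct in $L$ [GL, Theorem 3.5].

## 2. Standard tools

As usual, generic filters are taken over a countable model, and quantification over $\Sigma_k$ statements uses the $\Sigma_k$ truth predicate. We use the following textbook facts; see [J, Chapters 12–15 and 26] for background.

**Complexity.** Let $k\ge1$. Up to equivalence in ZFC, $\Sigma_k$ and $\Pi_k$ are closed under bounded quantification and under relativization to $L$. If $\varphi$ is $\Sigma_k$ (or $\Pi_k$), then so is "$p\Vdash_{\mathbb Q}\varphi(\tau)$", as a relation in $p$, $\tau$ and the set poset $\mathbb Q$. Transfinite recursion with a $\Sigma_k$ step defines a $\Sigma_k$ function. In $L$, the map $x\mapsto\{y:y<_Lx\}$ is $\Sigma_1$.

**Elementarity.** For every uncountable cardinal $\theta$ we have $H(\theta)\prec_1V$ (Lévy). If $N$ is the union of a $\prec_k$-chain, then every member of the chain is $\prec_kN$. Consequently, a $\Sigma_{k+1}$ statement holds in $N$ if and only if it holds in all sufficiently late members of the chain.

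**Easton products.** Assume GCH, and take the Easton product of the posets $\mathrm{Add}(\delta,1)$ over a definable class of regular cardinals $\delta$. This product is weakly homogeneous, satisfies the forcing theorem, and preserves ZFC, GCH and cofinalities. Every set in the extension is added by a set-sized initial part. For regular $\theta$, the factor with $\delta>\theta$ is ${\le}\theta$-closed.

*Easton's lemma* says that if $\theta$ is regular, $|\mathbb Q|\le\theta$ and $\mathbb S$ is ${\le}\theta$-closed, then every subset of $\theta$ added by $\mathbb Q\times\mathbb S$ is added by $\mathbb Q$.

**Absorption.** For every poset $\mathbb Q$ and all large $\gamma$, the poset $\mathrm{Col}(\omega,\gamma)$ is forcing equivalent to $\mathbb Q\times\mathrm{Col}(\omega,\gamma)$.

We also need the standard way to force the Maximality Principle (cf. [H, A]). We include the proof.

**Lemma 1.** *If $\kappa$ is inaccessible and $\Sigma_{n+2}$-correct, then $\mathrm{Col}(\omega,{<}\kappa)$ forces $\Sigma_n$-MP$(\mathbb R)$.*

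*Proof.* Let $h$ be generic, and suppose $V[h]\models\Diamond\Box\varphi(x)$, where $\varphi$ is $\Sigma_n$ and $x$ is a real. For some $\alpha<\kappa$, the real $x$ has a $\mathrm{Col}(\omega,{<}\alpha)$-name $\dot x\in V_\kappa$. Then $\Diamond\Box\varphi(x)$ holds in $V[h{\restriction}\alpha]$. By absorption, there is $p\in h{\restriction}\alpha$ such that
$$\exists\gamma>\alpha\quad (p,1)\Vdash_{\mathrm{Col}(\omega,<\alpha)\times\mathrm{Col}(\omega,\gamma)}\Box\varphi(\dot x).$$
Since $\Box\varphi$ is $\Pi_{n+1}$, this statement is $\Sigma_{n+2}$. Its parameters lie in $V_\kappa$, so it has a witness $\gamma<\kappa$. Thus $\Box\varphi(x)$ holds in $V[h{\restriction}\alpha][h(\gamma)]$. As $V[h]$ is a forcing extension of this model, it satisfies $\varphi(x)$. ∎

## 3. Patterns

In $L$, let $\mathbb P$ be the Easton product of the posets $\mathrm{Add}(\aleph_{\alpha+2},1)$ for $\alpha\in\mathrm{Ord}$. Fix an $L$-generic $G\subseteq\mathbb P$.

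A *pattern* is a binary sequence $s\in L$ of nonzero ordinal length $\ell(s)$. Let $X$ be a pattern, or a function $\mathrm{Ord}\to2$ definable in $L$ from parameters. Write $\mathbb P_X$ for the subproduct on the coordinates $\alpha$ with $X(\alpha)=1$, and put $G_X=G\cap\mathbb P_X$. To each pattern $s$ we attach the set structure
$$N_s=H(\aleph_{\ell(s)})^{L[G_s]}.$$

**Coherence.** We have $|\mathbb P_s|\le\aleph_{\ell(s)+1}$, and the product from coordinate $\ell(s)$ on is ${\le}\aleph_{\ell(s)+1}$-closed. So Easton's lemma gives
$$N_s=H(\aleph_{\ell(s)})^{L[G_X]}\qquad\text{whenever }s\subseteq X.\tag{1}$$
In particular, $s\mapsto N_s$ preserves inclusions and unions of chains in $L$, and $L[G_X]=\bigcup_{\lambda>0} N_{X\restriction\lambda}$ when $X$ has length $\mathrm{Ord}$.

**Definability.** By weak homogeneity, a statement with parameters in $L$ holds in $L[G_X]$ if and only if the trivial condition of $\mathbb P_X$ forces it. So by (1), any parameter-free assertion about the triple $(N_s,N_t,N_u)$ in $L[G_u]$, where $s\subseteq t\subseteq u$, is expressible in $L$ as a property of $(s,t,u)$. For example, if $s\subseteq t$, then
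$$N_s\prec_kN_t\iff L\models\text{“}\,1\Vdash_{\mathbb P_t}H(\aleph_{\ell(s)})\prec_kH(\aleph_{\ell(t)})\,\text{”}.\tag{2}$$
The maps $t\mapsto\mathbb P_t$ and $\alpha\mapsto H(\aleph_\alpha)$ are $\Delta_2$, since they are computed correctly in every $V_\eta$ with $\eta=\beth_\eta$ that contains the argument. Satisfaction in set structures is $\Delta_1$. Hence the relation (2) is $\Delta_2$ in $L$.

The next lemma is the heart of the proof.

**Lemma 2.** *For each $k\ge1$ there is a class $E_k$ of patterns, $\Delta_{k+1}$-definable in $L$ without parameters, such that:*

*(a) if $s\subseteq t$ are both in $E_k$, then $N_s\prec_kN_t$;*

*(b) every pattern has an extension in $E_k$.*

*Proof.* Let $E_1$ be the class of all patterns. It satisfies (a) by (1) and Lévy's theorem. Given $E_k$, put
$$E_{k+1}=\{s:\ N_s\prec_{k+1}N_u\text{ for all }u\in E_k\text{ with }u\supseteq s\}.$$
By (2), this class is $\Pi_{k+1}$ in $L$, and hence $\Delta_{k+2}$.

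(a) Let $s\subseteq t$ be in $E_{k+1}$, and extend $t$ to some $u\in E_k$. Both $N_s$ and $N_t$ are $\prec_{k+1}N_u$, so $N_s\prec_{k+1}N_t$.

(b) For $s\subseteq t$, let $T_s(t)$ be the set of $\Sigma_{k+1}$ statements with parameters in $N_s$ that hold in $N_t$. By (a) for $E_k$, this set can only grow as $t$ is extended within $E_k$. Call $t$ *stable over $s$* if $s\subseteq t\in E_k$ and
$$T_s(u)=T_s(t)\quad\text{for all }u\in E_k\text{ with }u\supseteq t.$$
As noted above, the equation $T_s(u)=T_s(t)$ is expressible in $L$. So the two recursions that follow can be carried out in $L$, with $<_L$-least choices.

For every $s$, some pattern is stable over $s$. Otherwise we could build an increasing sequence $\langle t_\xi:\xi\in\mathrm{Ord}\rangle$ of extensions of $s$ in $E_k$ with $T_s(t_\xi)\subsetneq T_s(t_{\xi+1})$, extending the union into $E_k$ at limit stages. In $L[G]$ this would give a strictly increasing $\mathrm{Ord}$-sequence of subsets of a fixed set, which is impossible.

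Now let $s_0$ be any pattern. Choose $s_{j+1}$ stable over $s_j$ for each $j<\omega$, and let $s=\bigcup_js_j$. We show that $s\in E_{k+1}$.

Let $u\in E_k$ extend $s$, and let $\sigma$ be a $\Sigma_{k+1}$ statement with parameters in $N_s$. These parameters lie in some $N_{s_j}$. By stability, $\sigma$ has the same truth value in $N_u$ and in every $N_{s_m}$ with $m>j$. The structures $N_{s_m}$ for $m>j$ form a $\prec_k$-chain with union $N_s$. So $\sigma$ has that same truth value in $N_s$. Hence $N_s\prec_{k+1}N_u$. ∎

Fix $n\ge2$ and put $E=E_{n-1}$, which is $\Delta_n$ in $L$. For a binary sequence $X$, let $X^{(i)}$ be $X$ with its value at $i$ reset to $0$.

**Lemma 3.** *There is a function $A:\mathrm{Ord}\to2$, $\Sigma_n$-definable in $L$ without parameters, that takes the value $1$ unboundedly often and is such that $A$ and every $A^{(i)}$ have arbitrarily long initial segments in $E$.*

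*Proof.* Work in $L$. Let $i(\xi)\le\xi$ be the first coordinate of $\xi$ under Gödel pairing. Every ordinal equals $i(\xi)$ for unboundedly many $\xi$.

Start with $a_0=\langle0\rangle$ and take unions at limits. Let $a_{\xi+1}$ be the $<_L$-least pattern $t\supseteq a_\xi{}^\frown1$ with $t^{(i(\xi))}\in E$. Such a $t$ exists: we have $i(\xi)\le\ell(a_\xi)$, so we can extend $(a_\xi{}^\frown1)^{(i(\xi))}$ into $E$ and then restore the value at $i(\xi)$.

Since $E$ is $\Delta_n$, this recursion is $\Sigma_n$. Let $A=\bigcup_\xi a_\xi$. Every $A^{(i)}$ has arbitrarily long initial segments in $E$ by construction, and $A=A^{(0)}$. ∎

Let $X$ be $A$ or some $A^{(i)}$. The structures $N_s$ with $s\in E$ and $s\subseteq X$ form a $\prec_{n-1}$-chain with union $L[G_X]$. Therefore
$$N_s\prec_{n-1}L[G_X]\qquad\text{whenever }s\in E\text{ and }s\subseteq X.\tag{3}$$

## 4. Proof of Theorem A

Let $\kappa$ be regular and reflecting. Then $\kappa$ is inaccessible in $L$, and $L_\kappa\prec L$. Pass to $L$, take $G$ and $A$ as in Section 3, and put $M=L[G_A]$.

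**Step 1: $\kappa$ is inaccessible and $\Sigma_{n+2}$-correct in $M$.** Inaccessibility is preserved because GCH and cofinalities are. By (1) and the reflection theorem in $M$, each class
$$C_k=\{\lambda>0:N_{A\restriction\lambda}\prec_kM\}$$
is closed and unbounded. By the homogeneity of $\mathbb P_A$, it is definable in $L$ without parameters. Since $L_\kappa\prec L$, it is unbounded in $\kappa$, and so it contains $\kappa$. Thus $V_\kappa^M=N_{A\restriction\kappa}\prec_{n+2}M$.

Let $h\subseteq\mathrm{Col}(\omega,{<}\kappa)$ be $M$-generic. By Lemma 1, $M[h]$ satisfies $\Sigma_n$-MP$(\mathbb R)$.

**Step 2: discard one Cohen set.** By Replacement in $M$ and Lemma 3, choose an initial segment $s\in E$ of $A$ with $\ell(s)>\kappa$, so long that $N_s$ contains a witness for every $\Sigma_n$ statement true in $M$ with parameters in $H(\kappa^+)^M$. Note that $H(\kappa^+)^M\subseteq N_s$. Choose $i\ge\ell(s)$ with $A(i)=1$, and put
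$$W=L[G_{A^{(i)}}].$$
By (3), we have both $N_s\prec_{n-1}M$ and $N_s\prec_{n-1}W$. So the witnesses in $N_s$ still work in $W$:
$$\text{every }\Sigma_n\text{ statement true in }M\text{ with parameters in }H(\kappa^+)^M\text{ is true in }W.\tag{4}$$
Let $g$ be the Cohen generic at coordinate $i$. By the product lemma, $M[h]=W[h][g]$ is a set-forcing extension of $W[h]$. We show that $W[h]$ is the required model.

**Step 3: $W[h]$ satisfies $\Sigma_n$-MP$(\mathbb R)$.** Let $\varphi$ be $\Sigma_n$ and let $x\in W[h]$ be a real. Suppose that a poset $\mathbb Q$ forces $\Box\varphi(x)$ over $W[h]$.

If $K\subseteq\mathbb Q$ is $M[h]$-generic, then $M[h][K]=W[h][K][g]$ is a forcing extension of $W[h][K]$, so it satisfies $\Box\varphi(x)$. Thus $M[h]\models\Diamond\Box\varphi(x)$, and hence $M[h]\models\varphi(x)$.

Take a nice name $\dot x\in H(\kappa^+)^M$ for $x$ and a condition $p\in h$ such that, in $M$,
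$$p\Vdash_{\mathrm{Col}(\omega,<\kappa)}\varphi(\dot x).$$
This is a $\Sigma_n$ statement with parameters in $H(\kappa^+)^M$. By (4) it holds in $W$, so $W[h]\models\varphi(x)$.

**Step 4: $\Pi_n$-MP fails in $W[h]$.** Call $a\subseteq\delta$ *fresh* if $a\notin L$ but $a\cap\beta\in L$ for all $\beta<\delta$. Following [GL], consider the sentence
$$\psi:\qquad\forall\alpha\,\forall\delta\ \Big[\big(A(\alpha)=1\wedge\delta=\aleph_{\alpha+2}\big)^L\ \to\ \delta\text{ has a fresh subset}\Big].$$
The antecedent is $\Sigma_n$. The consequent is $\Pi_2$, since it says that every $y$ equal to $\mathcal P(\delta)$ has a fresh element. So $\psi$ is a $\Pi_n$ sentence.

The Cohen sets added by $G_A$ witness $\psi$ in $M[h]$ and in all its forcing extensions. Hence $W[h]\models\Diamond\Box\psi$.

It remains to see that $\psi$ fails in $W[h]$ at $\alpha=i$ and $\delta=\aleph_{i+2}^L$. This model is an extension of $L$ by the product of
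$$\mathbb Q=\mathbb P_{A\restriction i}\times\mathrm{Col}(\omega,{<}\kappa),$$
which has size less than $\delta$, with a ${\le}\delta$-closed forcing.

Let $a\subseteq\delta$ be in $W[h]$, with all its proper initial segments in $L$. By Easton's lemma, $a$ has a $\mathbb Q$-name $\dot a$. For each $\beta<\delta$, some condition in the $\mathbb Q$-generic filter decides $\dot a\cap\beta$. Since $\delta$ remains regular and $|\mathbb Q|<\delta$, a single such condition works for unboundedly many $\beta$. It then decides all of $\dot a$, so $a\in L$.

Thus $\delta$ has no fresh subset in $W[h]$, and $\psi$ is false there. This proves Theorem A. ∎

## 5. The optimal hypothesis

*Proof of Theorem B.* Let $\kappa$ be regular and $\Sigma_{n+2}$-correct. Then $\kappa$ is inaccessible, and relativizing to $L$ gives $L_\kappa\prec_{n+2}L$. Full reflection was used only in Step 1, to show that $\kappa\in C_{n+2}$. We derive this from the weaker hypothesis. Write $N_\lambda$ for $N_{A\restriction\lambda}$.

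If $D$ is an unbounded subclass of $C_k$, then $M$ is the union of the $\prec_k$-chain $\langle N_\mu:\mu\in D\rangle$. Therefore
$$\lambda\in C_{k+1}\iff\forall\mu\in D\ (\mu>\lambda\to N_\lambda\prec_{k+1}N_\mu).$$
First take $D=\{\mu:A{\restriction}\mu\in E\}$. This class is $\Sigma_n$ in $L$, and it is contained in $C_{n-1}$ by (3). Together with (2), this shows that $C_n$ is $\Pi_n$ in $L$. Taking $D=C_n$ then shows that $C_{n+1}$ is $\Pi_{n+1}$ in $L$. Since $L_\kappa\prec_{n+2}L$, the club $C_{n+1}$ is unbounded in $\kappa$, and so $\kappa\in C_{n+1}$.

It remains to reflect $\Sigma_{n+2}$ statements from $M$ down to $N_\kappa$. Suppose $M\models\varphi(x)$, where $\varphi$ is $\Sigma_{n+2}$ and $x\in N_\alpha$ for some $\alpha<\kappa$. Fix a $\mathbb P_{A\restriction\alpha}$-name $\dot x\in L_\kappa$ for $x$.

For large $\mu\in C_{n+1}$ we have $N_\mu\models\varphi(x)$. The factor of $\mathbb P_A$ on $[\alpha,\mu)$ is weakly homogeneous, so this is forced by some $p\in G_{A\restriction\alpha}$. Thus $L$ satisfies
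$$\exists\mu>\alpha\ \Big(\mu\in C_{n+1}\ \wedge\ p\Vdash_{\mathbb P_{A\restriction\mu}}\text{“}H(\aleph_\mu)\models\varphi(\dot x)\text{”}\Big).$$
This statement is $\Sigma_{n+2}$ with parameters in $L_\kappa$, so it has a witness $\mu<\kappa$. Then $N_\mu\models\varphi(x)$ and $N_\mu\prec_{n+1}N_\kappa$, which gives $N_\kappa\models\varphi(x)$. Hence $\kappa\in C_{n+2}$. ∎
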